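\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\oR}{\overline R}
\newcommand{\by}{\mathbf y}
\newcommand{\bx}{\mathbf x}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ot}{\otimes}

\title[The Drozd--Tovpyha Criterion]{A Short Proof of the Drozd--Tovpyha Criterion for Cohen--Macaulay Wildness}
\author{Claude}
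\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C14, 13H10, 16G60}
\keywords{Cohen--Macaulay modules, representation type, strict families, syzygies}

\begin{document}

\begin{abstract}
Drozd and Tovpyha showed that a standard graded Cohen--Macaulay ring is strictly Cohen--Macaulay infinite, or wild, when a high enough component of an Artinian reduction has dimension at least $2$, or at least $3$. We obtain both assertions from one elementary construction, which works directly over a non-commutative base and needs no localization.
\end{abstract}
\maketitle

\section{Introduction}

Few Cohen--Macaulay rings allow a classification of their maximal Cohen--Macaulay modules. In the graded setting, the rings of finite type were found in \cite{eh}, curves were treated in \cite{dg}, and reduced projective schemes of positive dimension over an algebraically closed field in \cite{fp}. A criterion of Drozd and Tovpyha \cite[Theorem 2.1]{dt} detects wildness from a Hilbert function alone. It holds over any infinite field and does not require the ring to be reduced.

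This paper gives a simpler proof of their criterion. We keep the idea, due to Eisenbud and Herzog \cite[Theorem A]{eh} and developed in \cite{dt}, of storing a module of finite length in the lowest degree of a high syzygy. The proof in \cite{dt} rests on three further ingredients: an induction that splits a Koszul complex off a minimal resolution, Grothendieck's generic freeness lemma, and the wildness of localizations of the polynomial ring in two variables (cf.\ \cite{gp}). We use none of them. The first is replaced by one exact sequence of $\Tor$. The other two disappear because a homotopy identity makes our family flat over the whole base, commutative or not.

Throughout, $\kk$ is an infinite field and $\ot$ means $\ot_\kk$. The ring $R=\kk[R_1]$ is a standard graded Cohen--Macaulay $\kk$-algebra of Krull dimension $d$, and $\mm=R_{>0}$. All $R$-modules are graded, and homomorphisms preserve degrees unless we say otherwise. A \emph{CM module} is a finitely generated maximal Cohen--Macaulay $R$-module, possibly zero. The following notions are those of \cite{dt}.

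\begin{definition}
Let $\La$ be an associative $\kk$-algebra. A \emph{family over $\La$} is a finitely generated graded $R$-$\La$-bimodule $\cM$, flat over $\La$, with $\cM\ot_\La L$ a CM module whenever the $\La$-module $L$ is finite dimensional. It is \emph{strict} if, on such modules, the functor $\cM\ot_\La-$ preserves indecomposability and non-isomorphism.

The ring $R$ is \emph{strictly CM-infinite} if it has a strict family over $\kk[x]$, and \emph{CM-wild} if it has one over every finitely generated $\kk$-algebra.
\end{definition}

\begin{remark}\label{two}
For wildness it suffices to consider algebras with two generators. This is classical (cf.\ \cite[\S1]{cl}), and we recall why. Let $\lambda_1,\dots,\lambda_n$ generate $\La$, where $n\ge2$, and let $\epsilon_{ij}$ be the matrix units of $\Gamma=\Mat_n(\La)$, with indices modulo $n$. Put $A=\sum a_i\epsilon_{ii}$ with distinct $a_i\in\kk$, and $B=\sum(\lambda_i\epsilon_{ii}+\epsilon_{i,i+1})$. The $\epsilon_{ii}$ are polynomials in $A$, and the $\epsilon_{ii}B\epsilon_{jj}$ generate $\Gamma$. So $A$ and $B$ generate $\Gamma$. By Morita equivalence, a strict family $\cM$ over $\Gamma$ gives the strict family $\cM\epsilon_{11}$ over $\La$.
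\end{remark}

We shall use three textbook facts on depth (see \cite[\S\S16--17]{mat}). Every homogeneous system of parameters $\by$ of $R$ is an $R$-sequence. A finitely generated module $E$ is CM if the Koszul homology $H_1(\by;E)=\Tor_1^R(E,R/\by)$ vanishes. Finally, $\Ext^i_R(N,X)=0$ for $i<d$ if $N$ has finite length and $X$ is CM.

\section{The Main Theorem}

Assertions (1) and (2) below form the criterion of Drozd and Tovpyha.

\begin{theorem}\label{main}
Let $\by=(y_1,\dots,y_d)$ be an $R$-sequence of forms of positive degrees $m_1,\dots,m_d$. Put $m=\sum m_i$ and $\oR=R/\by$, and let $c>m-d+1$. Then $R$ has a strict family over every algebra $\La$ generated by fewer than $\dim\oR_c$ elements. In particular:
\begin{enumerate}
\item $R$ is strictly CM-infinite if $\dim\oR_c>1$;%
\footnote{Stone \cite{st} showed that, over an uncountable field, this inequality excludes graded countable type.}
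\item $R$ is CM-wild if $\dim\oR_c>2$.
\end{enumerate}
\end{theorem}

Put $J=\oR_{\ge c}$. We shall encode a $\La$-module $L$ in a submodule of $J\ot L$. The first lemma stores any such submodule in a CM module, and the next two allow us to do so in a family.

Write $\Om^iU$ for the $i$-th syzygy in the minimal free resolution of an $R$-module $U$, with $\Om^0U=U$. The Koszul complex $K_\bullet$ of $\by$ is the minimal resolution of $\oR$, and $K_d=R(-m)$. Let $L$ be a finite dimensional vector space, $N\subseteq J\ot L$ a submodule, and $P=K_d\ot L$. If $d>0$, lift the inclusion $N\to\oR\ot L$ to syzygies in any way, and form the pull-back
\begin{equation}\label{pb}
\vcenter{\xymatrix@C=1.5em{
0\ar[r]&P\ar[r]\ar@{=}[d]&E\ar[r]\ar[d]&\Om^{d-1}N\ar[r]\ar[d]&0\\
0\ar[r]&P\ar[r]&K_{d-1}\ot L\ar[r]&\Om^{d-1}\oR\ot L\ar[r]&0.}}
\end{equation}
If $d=0$, put $E=P/N$. In both cases we say that $E$ is \emph{attached to} $N$.

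\begin{lemma}\label{attached}
Let $E$ be attached to $N$.
\begin{enumerate}
\item $E$ is CM, and the map from $P/\by P=(\oR\ot L)(-m)$ to $E/\by E$ has kernel $N(-m)$.
\item $E_m=P_m=L$.
\item A direct summand $X$ of $E$ with $X_m=0$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
All three claims are clear for $d=0$, so let $d>0$.

(1) For a module $U$ killed by $\by$, the Koszul complex gives natural isomorphisms
\[
\Tor_1^R(\Om^{d-1}U,\oR)\simeq\Tor_d^R(U,\oR)\simeq U(-m).
\]
Apply $-\ot_R\oR$ to \eqref{pb}. The connecting map of the lower row is bijective, because $K_{d-1}$ is free and $K_d\to K_{d-1}$ vanishes modulo $\by$. It is an automorphism of $\oR(-m)$ tensored with $1_L$, hence a non-zero scalar. By naturality, the upper row gives an exact sequence
\[
0\to\Tor_1^R(E,\oR)\to N(-m)\to(\oR\ot L)(-m)\to E/\by E
\]
in which $N(-m)$ is mapped by a non-zero multiple of the inclusion. This identifies the kernel and shows that $\Tor_1^R(E,\oR)=0$.

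(2) The module $\Om^{d-1}N$ lives in degrees at least $c+d-1>m$.

(3) The projection $E\to X$ kills $P$, so it induces a surjection $\pi:\Om^{d-1}N\to X$. As $X$ is CM, $\Ext_R^{d-1}(N,X)=0$. For $d=1$ this gives $\pi=0$. For $d>1$ it shows that $\pi$ extends to the term $F_{d-2}$ of the minimal resolution of $N$. Since $\Om^{d-1}N\subseteq\mm F_{d-2}$, we get $X=\mm X$, and so $X=0$.
\end{proof}

\begin{lemma}\label{parameters}
Suppose that $\oR_c\ne0$. One can change $\by$ and $c$, keeping $c-m$ and not decreasing $\dim\oR_c$, so that there are $x_1,\dots,x_d\in R_1$, $v_1,\dots,v_d\in\oR_{c-1}$ and $0\ne e\in\oR_c$ with $x_jv_l=\delta_{jl}e$.
\end{lemma}

\begin{proof}
Choose linear forms $x_1,\dots,x_d$ in turn, by prime avoidance, so that $\by'=(x_1^2y_1,\dots,x_d^2y_d)$ is a system of parameters. Then $\bx=(x_1,\dots,x_d)$ is one too. If $b$ is a non-zero-divisor modulo an ideal $I$, multiplication by $b$ embeds $R/(I,a)$ into $R/(I,ab)$. Applying this to one parameter at a time, we get embeddings
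\[
R/\by\xrightarrow{\ \prod x_i^2\ }R/\by'\xleftarrow{\ \prod x_iy_i\ }R/\bx,
\]
which raise degrees by $2d$ and $m+d$. The first allows us to replace $(\by,c)$ by $(\by',c+2d)$.

The Hilbert series of $R/\by$ is that of $R/\bx$ times the polynomial $\prod(1+t+\dots+t^{m_i-1})$ of degree $m-d$. So $R/\bx$ is non-zero in some degree $\ge c-m+d$. Being generated in degree $1$, it has a non-zero element $q$ of degree exactly $c-m+d$. Lift $q$ to a form in $R$, and take the classes
\[
e=q\prod_ix_iy_i,\qquad v_l=qy_l\prod_{i\ne l}x_iy_i
\]
in $R/\by'$. The second embedding gives $e\ne0$. Clearly $x_lv_l=e$, while $x_jv_l$ is a multiple of $x_j^2y_j$ for $j\ne l$.
\end{proof}

From now on $\La$ is as in Theorem~\ref{main}, and $\by,c,x_j,v_l,e$ are as in Lemma~\ref{parameters}. The bound on the number of generators lets us choose a linear map $\varphi:\oR_c\to\La$ such that $\varphi(e)=1$ and $\varphi(\oR_c)$ generates $\La$. Put $S=\kk(-c)$, so that $S\ot\La$ is $\La$ placed in degree $c$ and killed by $\mm$. Define a homomorphism of bimodules, zero in degrees above $c$, by
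\[
\Phi:J\ot\La\to S\ot\La,\qquad\Phi(u\ot\lambda)=\varphi(u)\lambda\quad(u\in\oR_c).
\]

\begin{lemma}\label{onto}
The map $\Tor_i^R(\kk,\Phi)$ is surjective for $i<d$.
\end{lemma}

\begin{proof}
The maps in this proof need not preserve degrees. Let $(T_\bullet,\partial)$ be the minimal resolution of $\kk$. The target of our map is $V_i=T_i\ot_R(S\ot\La)$. We have $\partial T\subseteq\mm T$ and $\mm v_l\subseteq J$. So for $t\in T_{i+1}$ the boundary $\partial t\ot v_l$ of $T\ot_R\oR$ is a cycle of the subcomplex $T\ot_RJ$. Hence the image of $\Tor^R_i(\kk,\Phi)$ contains the image of
\[
D_l:V_{i+1}\to V_i,\qquad D_l(t\ot\lambda)=(1\ot\Phi)(\partial t\ot v_l\ot\lambda).
\]
This map is well defined, since the formula is $R$-linear in $t$ and $\mm V_i=0$.

As $x_j$ kills $\kk$, there is an $R$-linear homotopy $h_j$ on $T$ with $\partial h_j+h_j\partial=x_j$. It acts on $V_\bullet$, where we get
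\[
D_lh_j+h_jD_l=\varphi(x_jv_l)=\delta_{jl}.
\]
We show by induction that $V_i=\sum_{l\le i+1}D_lV_{i+1}$ for $i<d$, starting from $V_{-1}=0$. Put $j=i+1$. The identity above gives $V_i=D_jV_{i+1}+h_jV_{i-1}$, and
\[
h_jV_{i-1}=\sum_{l<j}h_jD_lV_i=\sum_{l<j}D_lh_jV_i\subseteq\sum_{l<j}D_lV_{i+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a finite dimensional $\La$-module $L$, let $N_L$ be the kernel of $\Phi\ot_\La L:J\ot L\to S\ot L$. We first construct a family $\cM$ such that each $\cM\ot_\La L$ is attached to $N_L$. If $d=0$, take $\cM=(R\ot\La)/\Ker\Phi$; as a $\La$-module it is $(R_{<c}\ot\La)\oplus\La$.

Let $d>0$, and let $G_\bullet$ and $G'_\bullet$ be the minimal resolutions of $J$ and $S$. Lift $\Phi$ to a chain map of bimodules $G_\bullet\ot\La\to G'_\bullet\ot\La$. Modulo $\mm$ this map is $\Tor^R_\bullet(\kk,\Phi)$. By Lemma~\ref{onto} and the graded Nakayama lemma, the maps
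\[
G_i\ot\La\to G'_i\ot\La,\quad\text{and hence}\quad\Om^iJ\ot\La\to\Om^iS\ot\La,
\]
are surjective for $i<d$. Call their kernels $\cF_i$ and $\cZ_i$. The first surjection splits as a map of bimodules, and the second splits over $\La$. In particular $\cZ_i$ is $\La$-projective. The snake lemma gives exact sequences
\[
0\to\cZ_{i+1}\to\cF_i\to\cZ_i\to0\qquad(0\le i<d-1),
\]
which therefore stay exact under $-\ot_\La L$. Here $\cZ_0\ot_\La L=N_L$, the module $\cF_i\ot_\La L$ is a direct summand of the free module $G_i\ot L$, and $\cZ_{i+1}\ot_\La L\subseteq\mm G_i\ot L$. So the tensored sequences begin a minimal resolution of $N_L$ inside $G_\bullet\ot L$, and $\cZ_{d-1}\ot_\La L=\Om^{d-1}N_L$.

Lift $J\subseteq\oR$ to syzygies, and pull back $K_{d-1}\ot\La\to\Om^{d-1}\oR\ot\La$ along $\cZ_{d-1}\subseteq\Om^{d-1}J\ot\La\to\Om^{d-1}\oR\ot\La$. This gives an extension
\[
0\to K_d\ot\La\to\cM\to\cZ_{d-1}\to0.
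\]
The bimodule $\cZ_{d-1}$ is finitely generated, being the kernel of a surjection between finitely presented bimodules. So $\cM$ is finitely generated and $\La$-projective. Both rows of the pull-back diagram split over $\La$, and tensoring it with $L$ yields \eqref{pb} for $N=N_L$. By Lemma~\ref{attached}(1), $\cM$ is a family.

It remains to check strictness, for any $d\ge0$. By Lemma~\ref{attached}(2), a homomorphism $f:\cM\ot_\La L\to\cM\ot_\La L'$ restricts in degree $m$ to a linear map $\sigma:L\to L'$. Reducing $f$ modulo $\by$ and using Lemma~\ref{attached}(1), we see that $1\ot\sigma$ maps $N_L$ into $N_{L'}$. For $u\in\oR_c$ and $w\in L$, the element $u\ot w-e\ot\varphi(u)w$ lies in $N_L$. Hence
\[
\varphi(u)\sigma(w)=\sigma(\varphi(u)w),
\]
that is, $\sigma$ is $\La$-linear. If $f$ is an isomorphism, so is $\sigma$. Now let $L=L'$ be indecomposable and $f$ idempotent. Then $\sigma$ is $0$ or $1$, so the image of $f$ or of $1-f$ vanishes in degree $m$. By Lemma~\ref{attached}(3), $f$ is $0$ or $1$. Thus $\cM$ is strict.

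Assertion (1) is the case $\La=\kk[x]$, and (2) follows by Remark~\ref{two}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Up to free summands, $E$ is the $d$-th syzygy of $(\oR\ot L)/N$, so it is a module of the kind used in \cite{eh,dt}. The use of $\Tor_d^R(-,\oR)$ to recover the original data is also taken from \cite{dt}. The upper row of \eqref{pb} is in the spirit of the Bourbaki sequences of \cite{hk}. Letting homotopies act on $\Tor$ is a standard device; see, for example, \cite{eps}.
\item The proof settles two points left implicit in \cite{dt}. Generic freeness gives a family only over a localization of the base, whereas assertion (1) asks for $\kk[x]$ itself. Also, recovering $N$ from the part of $E$ generated in degree $m$ does not by itself exclude summands generated in higher degrees. Lemma~\ref{attached}(3) does.
\end{enumerate}
\end{remark}

\section{Applications}

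For complete intersections, Theorem~\ref{main} takes the following form.

\begin{corollary}\label{ci}
Let $R=\kk[z_0,\dots,z_n]/(f_1,\dots,f_r)$, where $1\le r\le n$ and the $f_j$ are a regular sequence of forms of degrees at least $2$. Suppose that $s=\sum(\deg f_j-1)\ge3$. Then $R$ has a strict family over every algebra with $n$ generators. In particular, $R$ is strictly CM-infinite, and it is CM-wild if $n\ge2$.
\end{corollary}

\begin{proof}
Choose $\by$ with all $m_i\ge s$, and put $c=m-d+2$. The Hilbert series of $\oR$ is the product of the polynomials $1+t+\dots+t^{a-1}$, where $a$ runs over the degrees of the $f_j$ and the $y_i$. It is palindromic of degree $s+m-d$. Hence $\dim\oR_c=\dim\oR_{s-2}=\dim R_{s-2}$. As $R$ has a linear non-zero-divisor, this is at least $\dim R_1=n+1$.
\end{proof}

Corollary~\ref{ci} contains \cite[Corollaries 3.1 and 3.2]{dt}; for $r=1$ it concerns hypersurfaces of degree at least $4$. Crabbe and Leuschke \cite{cl} proved wildness for the corresponding complete local hypersurfaces by means of matrix factorizations. Cubic hypersurfaces and intersections of two quadrics have $s=2$ and are not covered here. For reduced ones over an algebraically closed field, see \cite{fp}.

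\end{document}
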